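\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{A Short Proof of the Difference Version of Nori's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study difference equations over $\F_q(s,t)$ for the operator $\phi_q\colon f(s,t)\mapsto f(s^q,t)$. Maier showed that each semisimple, simply-connected group $\G$ over $\F_q$ is a difference Galois group over $(\F_{q^i}(s,t),\phi_{q^i})$ for some $i$. We give a short and self-contained proof. The equation is given by an explicit product of cocharacters, and a comparison of coefficients in $t$ shows that the coordinate ring of $\G$ is a Picard-Vessiot ring for it. Nori's theorem is not used. The proof applies to all connected reductive groups, and a brief supplement shows that one can always take $i=1$.
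\end{abstract}

\section{Introduction}
\emph{Difference Galois theory} describes the algebraic relations among the solutions of a system
\[ D\phi(y)=y, \]
where $\phi$ is an endomorphism of a field $F$ and $D\in\GL_n(F)$. The role of a splitting field is played by a \emph{Picard-Vessiot ring}. Its symmetries form the \emph{difference Galois group}, a group scheme over the field of $\phi$-invariant elements of $F$.

The inverse problem asks which groups arise over a given $(F,\phi)$. For the shift $z\mapsto z+1$ on $\C(z)$, van der Put and Singer realized all connected groups \cite{PS}, and a recent preprint of Feng treats all groups with cyclic component group \cite{Feng}. For the Frobenius operator, Matzat solved the problem over the complete field $\overline{\F}_q(s)((t))$ \cite{Matzat2}.

Now let $F=\F_q(s,t)$ and $\phi_q(f)=f(s^q,t)$. Maier realized several classical groups and $G_2$ in \cite{Diss}. She then proved that any semisimple, simply-connected group $\G\leq\GL_n$ over $\F_q$ is the Galois group of an $n$-dimensional difference module over $(\F_{q^i}(s,t),\phi_{q^i})$ for some $i$, with a separable Picard-Vessiot ring \cite[Theorem 6.6]{Maier}. Our \textbf{main result} is a short proof of this theorem, valid for every connected reductive group (Theorem \ref{main}). The representing matrix is
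\[ D=\lambda_1\bigl(1+e_1(s)t\bigr)\cdots\lambda_r\bigl(1+e_r(s)t\bigr), \]
where the $\lambda_j$ are cocharacters whose images generate $\G$ and the $e_j$ are interpolation polynomials. A variant of this matrix works with $i=1$ (Theorem \ref{ione}).

The proof in \cite{Maier}, which is the only earlier one known to us, starts from Nori's realization of $\G(\F_q)$ as a Galois group over $\F_q(s)$ \cite{Nori} and deforms it with the parameter $t$. A solution matrix is built by Hensel's lemma. The Galois group is then bounded from above and below using the theorems of Lang, Chevalley and Chebotarev, a specialization theory for solution matrices, and the connectedness of centralizers of semisimple elements in simply-connected groups.

We need none of these tools, and from Picard-Vessiot theory we need only the definitions. Any $D\in\G(F)$ makes the coordinate ring $F[\G]$ a difference ring. This is a Picard-Vessiot ring with group $\G$ provided that, in each representation of $\G$, the lines stable under $D\phi_q$ are stable under $\G$ (Theorem \ref{pv}). For the matrix above, we check this condition by expanding a generator of such a line in powers of $t$ (Theorem \ref{lines}). Only textbook facts on algebraic groups are quoted.

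Several ingredients come from earlier work. Testing a Galois group on invariant lines is the method of Mitschi and Singer for differential equations \cite{MS}. Feng's argument \cite{Feng} is the closest to ours in outline: he too interpolates a product of one-parameter subgroups and proves a rigidity theorem for invariant lines. His rigidity theorem rests on an expansion at infinity in characteristic zero, and he concludes using Galois theory over algebraically closed constants, so neither step applies here. From \cite{Maier} we take the idea of prescribing a generator of a dense subgroup of a torus as the value of $D$ at a rational point, and of extracting information modulo $t$. The integrality argument in Step 1 of Theorem \ref{lines} also appears in \cite[Proposition 4.10]{Maier}. The new point is the rest of the proof of Theorem \ref{lines}, which takes the place of both Nori's theorem and the lower bound criterion.

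Sections \ref{basics} and \ref{notation} fix definitions and notation. Section \ref{criteria} contains the two criteria just described, and Section \ref{generating} supplies the cocharacters. The proof of Maier's theorem ends in Section \ref{construction}. The remainder of the paper consists of supplements: the case $i=1$, an example, and the application to pre-$t$-motives.

\section{Basics of Difference Galois Theory}\label{basics}
Our definitions agree with those of \cite[Section 2]{Maier}.

\begin{Def}
A \emph{difference ring} is a commutative ring $R$ with an endomorphism $\phi$. Its \emph{constants} are the fixed points of $\phi$. An ideal $I$ with $\phi(I)\subseteq I$ is a \emph{difference ideal}, and $R$ is \emph{simple} if it has no difference ideals besides $0$ and $R$. Over a difference field $(F,\phi)$, the \emph{difference module} with representing matrix $D\in\GL_n(F)$ is $F^n$ with the semilinear map $\Phi(v)=D\phi(v)$.
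\end{Def}

\begin{Def}
Let $C$ be the field of constants of $F$. A \emph{Picard-Vessiot ring} for this module is a simple difference ring $R\supseteq F$ with constants $C$ such that $R=F[Y,\det(Y)^{-1}]$ for some $Y\in\GL_n(R)$ with $D\phi(Y)=Y$. It is \emph{separable} if $R\otimes_F\Fbar$ is reduced. Its \emph{Galois group scheme} assigns to a $C$-algebra $S$ the group of $(F\otimes_CS)$-algebra automorphisms of $R\otimes_CS$ that commute with $\phi\otimes\Id$.
\end{Def}

\section{Notation}\label{notation}
\begin{description}
\item[$k$] the field $\F_q$, with algebraic closure $\kbar$.
\item[$(F,\phi)$] the field $k(s,t)$ with $\phi=\phi_q$. We regard $F$ as a subfield of $k(s)((t))$, on which $\phi$ acts by sending each coefficient $f\in k(s)$ to $f(s^q)=f^q$.
\item[$C$] the field $k(t)$. It is the field of constants of $F=C(s)$, because $\phi$ multiplies the degree of a rational function of $s$ by $q$.
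\item[$A$] the ring $k[s][[t]]$. For $a\in k$, putting $s=a$ defines a homomorphism $A\to k[[t]]$, $f\mapsto f(a)$. Since $a^q=a$, we have $\phi(f)(a)=f(a)$.
\item[$\G$] a linear algebraic group $\G\leq\GL_n$ over $k$ (in particular, geometrically reduced). Semisimple and reductive groups are understood to be connected. Subgroups \emph{generate} $\G$ if their $\kbar$-points generate $\G(\kbar)$.
\item[$V$] a \emph{representation} of $\G$, always rational, finite-dimensional and defined over $k$. We put $V[s]=k[s]\otimes_kV$ and $V_F=F\otimes_kV$, and let $\phi$ act on the first factor. An $F$-subspace $W\subseteq V_F$ is \emph{$\G$-stable} if $\G(\Fbar)$ preserves $\Fbar\otimes_FW$.
\item[$\Phi$] for given $D\in\G(F)$, the semilinear map $v\mapsto D\phi(v)$ on $V_F$. A subspace $W$ is \emph{$\Phi$-stable} if $\Phi(W)\subseteq W$.
\end{description}

\section{Criteria for Difference Galois Groups}\label{criteria}
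\begin{Def}
We call $D\in\G(F)$ \emph{full} if, for every representation $V$ of $\G$, every $\Phi$-stable line in $V_F$ is $\G$-stable.
\end{Def}

We first show that a full matrix has Galois group $\G$, and then give a sufficient condition for being full.

\subsection{Existence of Picard-Vessiot Rings}
\begin{thm}\label{pv}
Let $D\in\G(F)$ be full. Then $R=F\otimes_kk[\G]$ carries the structure of a separable Picard-Vessiot ring for the difference module given by $D$, and its Galois group scheme is isomorphic to $\G$ over $C$.
\end{thm}
\begin{proof}
Let $\G$ act on $k[\G]$ by left translation, $(gf)(x)=f(g^{-1}x)$. Then $k[\G]$ is a directed union of finite-dimensional subrepresentations $V$ \cite[1.9]{Borel}. Extend $\phi$ from $F$ to the ring endomorphism $f\mapsto D\cdot(\phi\otimes\Id)(f)$ of $R$. On each $V_F\subseteq R$, this is the map $\Phi$. It sends the matrix $Y\in\G(R)$ of coordinate functions to $D^{-1}Y$, so $D\phi(Y)=Y$. Moreover $R=F[Y,\det(Y)^{-1}]$, and $R$ is separable since $\G$ is geometrically reduced.

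\emph{Simplicity.} Let $I\neq0$ be a difference ideal. Let $V\subseteq k[\G]$ be a subrepresentation such that $W=I\cap V_F$ has dimension $d>0$. Then $\bigwedge^dW$ is a $\Phi$-stable line in $(\bigwedge^dV)_F$, so it is $\G$-stable. A subspace is determined by its top exterior power, hence $W$ is $\G$-stable. As $I$ is the union of these spaces $W$, its zero set in $\G(\Fbar)$ is stable under left translation. This zero set is not all of $\G(\Fbar)$ because $I\neq0$. It is therefore empty, and $I=R$.

\emph{Constants.} Suppose that $f\in R\setminus F$ is a constant. Then $f$ and $f+1$ span $\Phi$-stable lines. For $g\in\G(\Fbar)$ we thus have $gf=\alpha f$ and $g(f+1)=\beta(f+1)$ with $\alpha,\beta\in\Fbar$. Since $g1=1$ and $1,f$ are linearly independent, $\alpha=\beta=1$. So $f$ is invariant under all translations, which means $f\in F$, a contradiction. Hence $R$ has constants $C$.

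\emph{The Galois group.} Let $S$ be a $C$-algebra and $R_S=R\otimes_CS$. Choosing a $C$-basis of $S$, we see that $R_S$ has constants $S$. An $(F\otimes_CS)$-algebra endomorphism of $R_S$ is given by the image of $Y$, which can be any point of $\G(R_S)$. Write this point as $Yg$ with $g\in\G(R_S)$, and call the endomorphism $\gamma_g$. Then
\[ \gamma_g(\phi(Y))=D^{-1}Yg,\qquad \phi(\gamma_g(Y))=D^{-1}Y\phi(g). \]
So $\gamma_g$ commutes with $\phi$ exactly when $\phi(g)=g$, that is, when $g\in\G(S)$. For $g,h\in\G(S)$ we have $\gamma_g\gamma_h=\gamma_{gh}$. Thus these maps are automorphisms, and $g\mapsto\gamma_g$ is the required isomorphism, functorial in $S$.
\end{proof}

\subsection{A Theorem on Stable Lines}
\begin{thm}\label{lines}
Let $T_1,\dots,T_r$ be $k$-split tori that generate $\G$, and let $a_1,\dots,a_r\in k$. Assume that $D\in\G(F)$ has entries in $A$ and satisfies the following:
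\begin{enumerate}
\item[(a)] $D\equiv1\bmod t$.
\item[(b)] For each $j$, we have $D(a_j)\in T_j(k[[t]])$, and $\chi(D(a_j))\neq1$ for every non-trivial character $\chi$ of $T_j$.
\end{enumerate}
Then $D$ is full.
\end{thm}
\begin{proof}
Let $V=k^m$ be a representation and let $v$ span a $\Phi$-stable line in $V_F$. After dividing $v$ by a coordinate of least $t$-adic order, we have
\[ v=\sum_{l\geq0}v_lt^l,\qquad v_l\in k(s)^m, \]
and one coordinate of $v$, say the first, equals $1$. Write $D\phi(v)=cv$ with $c\in F$. By (a), $D$ lies in $\G(A)$ and acts on $V$ by a matrix $1+tE$, where $E$ has entries in $A$. Comparing first coordinates gives $c=1+tb$, where $b$ is the first coordinate of $E\phi(v)$. Hence
\begin{equation}\label{rec}
\phi(v)-v=t\,\bigl(bv-E\phi(v)\bigr).
\end{equation}
The coefficient of $t^l$ on the left is $\phi(v_l)-v_l$. The one on the right involves only $E$ and $v_0,\dots,v_{l-1}$, and it is zero for $l=0$.

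\emph{Step 1: all $v_l$ lie in $V[s]$.} If this holds for $v_0,\dots,v_{l-1}$, then by \eqref{rec} each coordinate $f\in k(s)$ of $v_l$ satisfies $f^q-f\in k[s]$. So $f$ has no finite pole and is a polynomial. By induction $v\in A^m$, and therefore $b,c\in A$.

\emph{Step 2: for each $j$, all $v_l(a_j)$ lie in one weight space of $T_j$.} By Step 1 we may put $s=a_j$ in $D\phi(v)=cv$. This gives
\[ D(a_j)\,v(a_j)=c(a_j)\,v(a_j). \]
As $T_j$ is split, $V$ is the direct sum of its weight spaces. On the space of weight $\chi$, the element $D(a_j)$ acts by $\chi(D(a_j))$, and these scalars are pairwise distinct by (b). So the eigenvector $v(a_j)$ has a non-zero component for only one weight. Let $U_j\subseteq V$ be the corresponding weight space. It is a $k$-subspace, so it contains every coefficient $v_l(a_j)$ of $v(a_j)$.

\emph{Step 3: all $v_l$ lie in $U[s]$, where $U=U_1\cap\dots\cap U_r$.} Each $T_j$ acts on $U$ by scalars. Since these tori generate $\G$, the group $\G$ acts on $U$ by scalars as well. In particular $D$ does, so the $t$-coefficients of $E$ preserve $U[s]$. Assume that $v_0,\dots,v_{l-1}\in U[s]$. Then \eqref{rec} gives $\phi(v_l)-v_l\in U[s]$. The image $w$ of $v_l$ in $(V/U)[s]$ thus satisfies
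\[ w(s^q)=w(s), \]
so it does not depend on $s$. By Step 2, $w=w(a_j)$ lies in $U_j/U$ for every $j$. These subspaces have intersection zero. Hence $w=0$ and $v_l\in U[s]$, which completes the induction.

It follows that $v\in F\otimes_kU$. As $\G$ acts on $U$ by scalars, the line $Fv$ is $\G$-stable.
\end{proof}

\section{Generating Reductive Groups}\label{generating}
The following lemma is standard.

\begin{lemma}\label{gen}
A reductive group $\G$ is generated by the images of finitely many cocharacters $\lambda_1,\dots,\lambda_r\colon\Gm\to\G$ defined over $\kbar$.
\end{lemma}
\begin{proof}
The group generated by a family of closed connected subgroups is closed and connected, and it is generated by a finite subfamily \cite[2.2]{Borel}. Apply this to the images of all cocharacters. The resulting closed subgroup contains every maximal torus. The union of the maximal tori of a reductive group is dense \cite[6.4.5 and 7.6.4]{Springer}, so this subgroup is $\G$.
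\end{proof}

\section{The Main Result}
\subsection{Proof of Maier's Theorem}\label{construction}
For semisimple, simply-connected $\G$, the next statement is \cite[Theorem 6.6]{Maier}.

\begin{thm}\label{main}
Let $\G\leq\GL_n$ be a reductive group over $\F_q$. Then there are an $i\geq1$ and an $n$-dimensional difference module over $(\F_{q^i}(s,t),\phi_{q^i})$ that has a separable Picard-Vessiot ring whose Galois group scheme is isomorphic to $\G$ over $\F_{q^i}(t)$.
\end{thm}
\begin{proof}
Take $\lambda_1,\dots,\lambda_r$ as in Lemma \ref{gen}. Choose $i$ such that $q^i>r$ and all $\lambda_j$ are defined over $\F_{q^i}$, and replace $q$ by $q^i$. The images $T_j$ of the $\lambda_j$ are then $k$-split tori that generate $\G$. Choose distinct $a_1,\dots,a_r\in k^\times$. The polynomial $e_j(s)=1-(s-a_j)^{q-1}$ equals $1$ at $a_j$ and $0$ at all other points of $k$. Put
\[ \boxed{\,D=\lambda_1\bigl(1+e_1(s)t\bigr)\cdots\lambda_r\bigl(1+e_r(s)t\bigr)\in\G(F).\,} \]
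Each $1+e_j(s)t$ is a unit of $A$ congruent to $1$ modulo $t$, so $D$ has entries in $A$ and $D\equiv1\bmod t$. Moreover $D(a_j)=\lambda_j(1+t)$. A non-trivial character of $T_j$ maps this element to $(1+t)^m$ with $m\neq0$, which is different from $1$. So $D$ is full by Theorem \ref{lines}, and Theorem \ref{pv} gives the assertion.
\end{proof}

\subsection{Keeping the Field of Constants}
To obtain $i=1$, we need cocharacters that commute with their Galois conjugates. They are provided by the following known fact (cf.\ \cite[Proposition A.2.11]{CGP}), of which we include a proof.

\begin{lemma}\label{ktori}
A reductive group $\G$ over $k$ is generated by its tori defined over $k$.
\end{lemma}
\begin{proof}
These tori generate a closed $k$-subgroup $\Hcal$ \cite[2.2]{Borel}. As $k$ is finite, $\G$ has a Borel subgroup over $k$ containing a maximal torus $T$ over $k$ \cite[16.6]{Borel}. Let $N$ be the unipotent radical of this Borel subgroup or of the opposite one. Since $T$ and the two radicals generate $\G$, it suffices to show $N\subseteq\Hcal$.

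Let $\mu$ be a cocharacter of $T$ that pairs positively with all roots in $N$. Then $\mu(x)u\mu(x)^{-1}\to1$ as $x\to0$, for every $u\in N(\kbar)$. Because $T$ normalizes $\Hcal\cap N$, this shows that the (reduced) $k$-group $\Hcal\cap N$ is connected. For $u\in N(k)$, the group $\Hcal$ contains $T$ and $uTu^{-1}$. So it contains all elements $u\mu(x)u^{-1}\mu(x)^{-1}$, and hence their limit $u$. Thus $\Hcal\cap N$ and $N$ have the same $k$-points. A connected unipotent $k$-group of dimension $e$ is split \cite[15.5]{Borel} and so has $q^e$ rational points. Therefore $\Hcal\cap N=N$.
\end{proof}

\begin{thm}\label{ione}
Theorem \ref{main} holds with $i=1$.
\end{thm}
\begin{proof}
By Lemma \ref{ktori} and the proof of Lemma \ref{gen}, we can choose $\lambda_1,\dots,\lambda_r$ such that each has its image in a torus defined over $k$. Choose $d\geq2$ such that all $\lambda_j$ are defined over $k'=\F_{q^d}$ and such that $k'$ contains pairwise non-conjugate elements $a_1,\dots,a_r$ of degree $d$ over $k$. Let $\tau$ be the automorphism of $k'(s,t)$ that fixes $s$ and $t$ and is the $q$-th power map on $k'$. For $0\leq l<d$, let $a_{jl}$ and $\lambda_{jl}$ be the conjugates of $a_j$ and $\lambda_j$ under $\tau^l$, and let $e_{jl}(s)=1-(s-a_{jl})^{q^d-1}$. Put
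\[ D=D_1\cdots D_r,\qquad D_j=\prod_{l=0}^{d-1}\lambda_{jl}\bigl(1+a_{jl}e_{jl}(s)t\bigr). \]
The factors of $D_j$ lie in a common torus and are permuted by $\tau$. Hence $D_j$ is fixed by $\tau$, and $D\in\G(F)$.

As in \cite{Matzat,Maier}, consider $\hat D=D\phi(D)\cdots\phi^{d-1}(D)$. It has entries in $A$, it is congruent to $1$ modulo $t$, and
\[ \hat D(a_j)=D(a_{j0})\cdots D(a_{j,d-1})=\prod_{l=0}^{d-1}\lambda_{jl}(1+a_{jl}t). \]
Let $T_j$ be the image of the homomorphism $\prod_l\lambda_{jl}\colon\Gm^d\to\G$. These tori are $k'$-split and generate $\G$. A non-trivial character of $T_j$ maps $\hat D(a_j)$ to $\prod_l(1+a_{jl}t)^{m_l}$ with integers $m_l$ that are not all zero. This is different from $1$, as the $a_{jl}$ are distinct and non-zero. By Theorem \ref{lines}, $\hat D$ is full over $(k'(s,t),\phi_{q^d})$.

A $\Phi$-stable line in $V_F$ is also stable under $\Phi^d=\hat D\phi^d$. Its extension to $k'(s,t)$ is then stable under $\hat D\phi_{q^d}$, and hence $\G$-stable. So $D$ is full over $(F,\phi)$, and Theorem \ref{pv} applies.
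\end{proof}

\subsection{Example}
Let $\G=\SL_n$ with $n\geq2$ and $q\geq3$, and let $T$ be the diagonal torus. Fix $\zeta\in k\setminus\{0,1\}$. Let $h$ be the matrix with $h_{jj}=\zeta$ for $j\geq2$ and all other entries equal to $1$, so that $\det(h)=(\zeta-1)^{n-1}\neq0$. A non-zero subspace of $\kbar^{\,n}$ that is stable under $T$ and $hTh^{-1}$ is a coordinate subspace containing a column of $h$, so it is the whole space. The two tori therefore generate a connected group that acts irreducibly and is thus reductive. A reductive subgroup of $\SL_n$ containing $T$ is a block diagonal subgroup up to a permutation of the basis, so our group is $\SL_n$.

Choose distinct irreducible polynomials $p_1,\dots,p_{n-1}\in k[t]$ with constant term $1$, and put $g(t)=\diag\bigl(p_1,\dots,p_{n-1},(p_1\cdots p_{n-1})^{-1}\bigr)$. The matrix
\[ \boxed{\,D=g(st)\,h\,g\bigl((1-s)t\bigr)\,h^{-1}\,} \]
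satisfies $D\equiv1\bmod t$, $D(1)=g(t)$ and $D(0)=hg(t)h^{-1}$. By Theorems \ref{lines} and \ref{pv}, it has Galois group $\SL_n$ over $(\F_q(s,t),\phi_q)$.

\section{Pre-$t$-Motives}
Finally, we recover the application given in \cite[Section 7]{Maier}, without enlarging $q$. Put $\theta=1/s$. Let $K$ be the completion of an algebraic closure of $k((s))$, let $K\{t\}$ be the ring of power series whose coefficients tend to zero, and let $L$ be its field of fractions. The coefficient-wise $q$-th power map extends $\phi$ to an automorphism of $L$, whose inverse is denoted by $\sigma$. Put $\tilde F=\overline{k(\theta)}(t)\subseteq L$.

A \emph{pre-$t$-motive} is a difference module over $(\tilde F,\sigma)$. We use the conventions and the following results of Papanikolas \cite[3.3.9, 4.2, 4.3.1 and 4.5.10]{Pap}. The pre-$t$-motive given by $D\in\GL_n(\tilde F)$ is rigid analytically trivial if $\sigma(\Psi)=D\Psi$ for some $\Psi\in\GL_n(L)$. Its Galois group $\Gamma$ is then the smallest closed $C$-subscheme of $\GL_n$ containing the point $(\Psi\otimes1)^{-1}(1\otimes\Psi)\in\GL_n(L\otimes_{\tilde F}L)$, and $\dim\Gamma$ is the transcendence degree of $\tilde F(\Psi)$ over $\tilde F$.

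\begin{thm}
Every reductive group $\G\leq\GL_n$ over $\F_q$ is isomorphic over $\F_q(t)$ to the Galois group of a rigid analytically trivial pre-$t$-motive of dimension $n$.
\end{thm}
\begin{proof}
Let $D$ be the matrix from the proof of Theorem \ref{ione}. All $e_{jl}$ vanish at $0$, so $D\in\G(k[t][[s]])$ and $D\equiv1\bmod s$. As for the Carlitz motive, a solution is given by an infinite product:
\[ Z=D\,\phi(D)\,\phi^2(D)\cdots \]
converges $s$-adically in $\G(k[t][[s]])$ and satisfies $D\phi(Z)=Z$. Since $k[t][[s]]\subseteq K\{t\}$, the assignment $Y\mapsto Z$ defines an $F$-algebra homomorphism from the ring $R$ of Theorem \ref{pv} to $L$ that commutes with $\phi$. It is injective because $R$ is simple. Hence $F(Z)$ has transcendence degree $\dim\G$ over $F$.

Now $\Psi=\phi(Z)=D^{-1}Z$ lies in $\G(L)$ and satisfies $\sigma(\Psi)=D\Psi$. So the pre-$t$-motive given by $D$ is rigid analytically trivial, and $\Gamma\subseteq\G$. As $\tilde F/F$ is algebraic, $\dim\Gamma=\dim\G$. Since $\G$ is geometrically reduced and connected, $\Gamma=\G$.
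\end{proof}

\end{document}
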